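\documentclass[runningheads,a4paper]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{fact}{Fact}
\newcommand{\dist}{\mathit{dist}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\mainmatter

\title{Tight Approximation Bounds for the Maximum Traveling Salesman Problem in Doubling Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Tight Bounds for Max TSP in Doubling Metrics}
\institute{}
\maketitle

\begin{abstract}
We consider the maximum traveling salesman problem (Max~TSP) on $n$ points of a metric space of doubling dimension $d$.
Shenmaier obtained the relative error $O(n^{-1/(2d+1)})$ in cubic time and an approximation scheme with running time $O\big(2^{(2/\eps)^{2d+1}}+n^3\big)$.
We find the optimal exponents in both bounds.
Greedy patching of a maximum-weight cycle cover has relative error at most $12\,n^{-1/(d+1)}$, and no polynomial-time algorithm improves on this by more than an absolute constant factor unless P$=$NP.
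For fixed $d$, a $(1-\eps)$-approximate tour can be found deterministically in time $2^{O(\eps^{-d})}+O(\eps^{-2d}n)$, and the exponent $d$ cannot be lowered under the Satisfiability Hypothesis.
The recently announced subexponential algorithms for $k$-SAT make the first term subexponential in $\eps^{-d}$.
We also prove that the problem has no PTAS in dimension $\kappa\log n$, for any constant $\kappa>0$, unless P$=$NP.
\end{abstract}

\section{Introduction}
The subject of this paper is the following problem.\medskip

\noindent\textbf{Metric Max~TSP.}
Given a set $V$ of $n$ points in a metric space, find a closed tour of maximum length that visits each point of $V$ exactly once.\medskip

We study how well it can be approximated in terms of the doubling dimension $d$ of the space.\medskip

\noindent\textbf{Related work.}
Max~TSP has polynomial-time algorithms with ratio $4/5$ for symmetric weights \cite{Dudycz} and $7/8$ for metric weights \cite{Kowalik}.
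It is APX-hard already for distances $1$ and $2$ \cite{PY93} and NP-hard in three-dimensional Euclidean space \cite{Fekete}.
In normed spaces of fixed dimension, asymptotically optimal tours can be found in polynomial time \cite{Serdyukov,Shen2011}, and for a fixed polyhedral norm the problem is polynomially solvable \cite{Barvinok}.

The first approximation scheme for doubling metrics is due to Shenmaier \cite{Shen2021}.
It runs in time $O\big(2^{(2/\eps)^{2d+1}}+n^3\big)$ and is derived from a cubic-time algorithm with relative error $(11/6)\,n^{-1/(2d+1)}$.
He later proved the bound $(7/3+o(1))\,n^{-1/(2d+1)}$ for the greedy patching heuristic \cite{Shen2022}.
To our knowledge, these are the best previous results.
The paper \cite{Shen2021} also asks whether $d=o(\log n)$ is the boundary of near-optimal approximability.

Approximation schemes in doubling metrics are known for two related maximization problems.
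Kozma and M\"omke \cite{KM} reduce the maximum scatter TSP to the many-visits TSP \cite{CP,BKMV}.
Cevallos, Eisenbrand, and Morell \cite{CEM} treat diversity maximization by rounding a central ball to a net and handling the outliers separately.

Running-time lower bounds for approximation schemes have usually been based on the Exponential Time Hypothesis or its gap version.
Refutations of this hypothesis were recently announced \cite{OpenAI,Claude}, followed by subexponential algorithms for Hamiltonicity \cite{ELSX,KKN}.
As proposed in \cite{MIT}, we use instead the \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt \cite{SH}: for no $\zeta>0$ can the satisfiability of CNF formulas of size $s$ be decided in time $O(2^{s^{1-\zeta}})$.
Restricting SH to $3$-CNF formulas gives an equivalent statement \cite{MIT}.\medskip

\noindent\textbf{Our contributions.}
We prove that greedy patching has relative error at most $12\,n^{-1/(d+1)}$ (Theorem~\ref{th1}).
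We then give a deterministic approximation scheme whose running time, for fixed $d$, is $2^{O(\eps^{-d})}+O(\eps^{-2d}n)$ (Theorem~\ref{th2}).
Thus the exponent $2d+1$ of \cite{Shen2021} becomes $d+1$ in the error bound and $d$ in the scheme, and the dependence of the scheme on $n$ becomes linear.
With the algorithms of \cite{OpenAI,Claude} as a subroutine, the first term drops to $O(2^{\zeta\eps^{-d}})$ for every fixed $\zeta>0$ (Theorem~\ref{th3}).
No other result of ours depends on these preprints.

Both exponents are optimal for every value of the doubling dimension (Theorem~\ref{th4}).
It is NP-hard to achieve the relative error $\alpha n^{-1/(d+1)}$ for some absolute constant $\alpha>0$, and SH excludes schemes with running time $2^{O(\eps^{-(d-\zeta)})}n^{O(1)}$.
The same construction excludes a PTAS in dimension $\kappa\log_2n$, which answers the question from \cite{Shen2021}.
We have not tried to optimize the constants.

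The upper bounds rest on one inequality (Lemma~\ref{lem:key}).
It bounds the distances between the cycles of a cycle cover, summed over all stages of patching, by the weight of a minimum spanning star.
It also shows that a tour needs to be optimized for connectivity on only $O(1/\eps)^d$ points, since all other points can be attached cheaply afterwards.

\section{Basic definitions and properties}
Let $({\cal M},\dist)$ be a metric space and $B(x,r)=\{y\in{\cal M}\mid\dist(x,y)\le r\}$.
The \emph{doubling dimension} of the space is $\log_2\lambda$, where $\lambda$ is the least integer such that each ball $B(x,r)$ lies in a union of $\lambda$ balls of radius $r/2$.
Throughout, $V\subseteq{\cal M}$ has $n\ge3$ points and $d$ is an upper bound on the doubling dimension.
Evaluating a distance or performing an arithmetic operation takes constant time.

We write $w(\cdot)$ for the total length, or \emph{weight}, of a set of edges or arcs, and $\OPT$ for the maximum weight of a tour.
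We assume that $\OPT>0$.
Then $\lambda\ge2$, and so $d\ge1$.

\begin{remark}\label{rem:pack}
If $k\ge2$ points of a ball of radius $r$ have pairwise distances at least $s>0$, then $k\le(4r/s)^d$.
To see this, take the least integer $i$ with $2r/2^i<s$.
Since $s\le2r$, we have $i\ge1$ and $2^i\le4r/s$.
The ball is covered by at most $2^{id}$ balls of radius $r/2^i$, and each of them contains at most one of the points.
\end{remark}

\begin{remark}\label{rem:star}
Let $\Phi(c)=\sum_{v\in V}\dist(c,v)$ and $\Phi=\min_{c\in V}\Phi(c)$.
The average weight of a tour is $\frac1{n-1}\sum_{c\in V}\Phi(c)$, so $\Phi\le\OPT$.
\end{remark}

A \emph{cycle cover} is a collection of vertex-disjoint cycles, each with at least three vertices, that covers $V$.
A \emph{patch} on edges $\{a,a'\}$, $\{b,b'\}$ of different cycles replaces them by the heavier of the pairs $\{a,b'\},\{a',b\}$ and $\{a,b\},\{a',b'\}$.
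This merges the two cycles.

\begin{fact}[\cite{Shen2022}]\label{fact:patch}
A patch on $\{a,a'\}$, $\{b,b'\}$ decreases the weight by at most $\min\{2\dist(a,b),\,\dist(a,a')\}$.
\end{fact}

\noindent
Indeed, the first pair gives the bound $2\dist(a,b)$, and the two pairs together weigh at least $2\dist(b,b')$.

We also work with permutations $\sigma$ of $V$, viewed as sets of arcs $(v,\sigma(v))$.
Here loops and cycles of length two are allowed.
A \emph{swap} at points $u,v$ of different cycles exchanges their successors or, if so stated, their predecessors.
It merges the two cycles and loses at most $2\dist(u,v)$.

The next lemma is our main tool.

\begin{lemma}\label{lem:key}
Let $q\ge1$ and $\delta_2,\dots,\delta_m\ge0$.
Suppose that, for each $k=2,\dots,m$, there are $k$ disjoint subsets of $V$, each with at least $q$ points, such that any two points from different subsets are at distance at least $\delta_k$.
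Then
$$\sum_{k=2}^m\delta_k\,k^{1/d}\le16\,\Phi/q.$$
\end{lemma}

\begin{proof}
Choose $c\in V$ with $\Phi(c)=\Phi$ and put $a_k=\delta_kk^{1/d}/8$.
For $t>0$, let $I(t)=\{k\mid a_k\ge t\}$.
Suppose that $I(t)$ is non-empty, and let $k$ be its largest element, so that $k\ge|I(t)|$.
By Remark~\ref{rem:pack}, the ball $B(c,t)$ meets at most
$$\max\{1,(4t/\delta_k)^d\}\le\max\{1,k/2^d\}\le k/2$$
of the $k$ subsets given for this $k$.
Hence $|V\setminus B(c,t)|\ge qk/2\ge q|I(t)|/2$.
Integrating over $t$, we obtain
$$\Phi=\int_0^\infty|V\setminus B(c,t)|\,dt\ge\frac q2\int_0^\infty|I(t)|\,dt=\frac q2\sum_{k=2}^ma_k.$$
This is the required inequality.
\qed
\end{proof}

A \emph{farthest-point order} \cite{Gonzalez} of a set $Y\subseteq V$ starts with any point $y_1$.
Each next point $y_i$ is an unused point that maximizes $s_i=\min_{j<i}\dist(y_i,y_j)$.
Then $s_2\ge s_3\ge\cdots$, the points $y_1,\dots,y_i$ have pairwise distances at least $s_i$, and every point of $Y$ is within $s_{k+1}$ of one of $y_1,\dots,y_k$.

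\begin{lemma}\label{lem:order}
In a farthest-point order of $Y\subseteq V$, for $1\le k<|Y|$, we have
$$\sum_{i>k}s_i\le16\,\Phi\,k^{-1/d}\qquad\mbox{and}\qquad s_{k+1}\le32\,\Phi\,k^{-1-1/d}.$$
\end{lemma}

\begin{proof}
Lemma~\ref{lem:key} with one-point subsets gives $\sum_{i\ge2}s_i\,i^{1/d}\le16\,\Phi$.
The terms with $i>k$ yield the first bound.
The terms with $i\le k+1$ yield the second, since $\sum_{i=2}^{k+1}i^{1/d}\ge k^{1+1/d}/2$.
\qed
\end{proof}

\section{Algorithms}
We begin with the greedy patching heuristic studied in \cite{Shen2022}.
It does not need to know $d$.\medskip

\noindent\textbf{Algorithm~${\cal A}$.}\smallskip

\noindent\emph{Input}: the set $V$.
\emph{Output}: a tour of $V$.\smallskip

\noindent\emph{Step~{\rm 1}}:
Compute a maximum-weight cycle cover $C_0$ by the algorithm of \cite{Gabow}.\smallskip

\noindent\emph{Step~{\rm 2}}:
Starting from $C_0$, perform a patch with the smallest loss until one cycle remains.

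\begin{theorem}\label{th1}
Algorithm~${\cal A}$ runs in time $O(n^3)$ and returns a tour of weight at least $\big(1-12\,n^{-1/(d+1)}\big)\,w(C_0)$.
In particular, its relative error is at most $12\,n^{-1/(d+1)}$.
\end{theorem}

\begin{proof}
Step~1 takes time $O(n^3)$, and each of the $O(n)$ patches is found in time $O(n^2)$.

Let $W=w(C_0)$, so that $\Phi\le\OPT\le W$.
Consider the moment when the cover has $k\ge2$ cycles, and let $\delta_k$ be the smallest distance between points of different cycles.
The cover has an edge of weight at most $W/n$.
By Fact~\ref{fact:patch}, the next patch therefore loses at most $\min\{W/n,\,2\delta_k\}$.
Lemma~\ref{lem:key} with $q=3$ gives $\sum_k\delta_kk^{1/d}\le16W/3$.

Put $K=n^{d/(d+1)}$.
We use the bound $W/n$ for $k\le K$ and the bound $2\delta_k$ for $k>K$.
The total loss is at most
$$\frac{KW}n+2K^{-1/d}\sum_{k>K}\delta_kk^{1/d}\le\Big(1+\frac{32}3\Big)Wn^{-1/(d+1)}<12\,Wn^{-1/(d+1)},$$
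as claimed.
\qed
\end{proof}

Solving small instances exactly, as in \cite{Shen2021}, would now give a scheme that is exponential in $\eps^{-(d+1)}$.
To reach $\eps^{-d}$, we split a tour into a few arcs responsible for connectivity and an assignment problem for the rest.
This decomposition, with an enumeration of degree sequences, comes from the many-visits TSP \cite{CP,BKMV}.

In the \emph{linking problem}, we are given $m\ge2$ vertex-disjoint directed paths on points of $V$, some of which may be single points.
The task is to join them into one directed cycle by $m$ new arcs of maximum total weight.
This is an asymmetric TSP on $m$ vertices, so it can be solved in time $O(2^mm^2)$ \cite{Bellman,HK}.\medskip

\noindent\textbf{Algorithm~${\cal B}$.}\smallskip

\noindent\emph{Input}: the set $V$; integers $k$ and $M$ with $1\le k\le M$ and $M+k<n$.
\emph{Output}: a tour of $V$.\smallskip

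\noindent\emph{Step~{\rm 1}}:
Find $c\in V$ with $\Phi(c)=\Phi$.
Let $X$ consist of the $M$ points farthest from $c$, and let $y_1,y_2,\dots$ be a farthest-point order of $Y=V\setminus X$.
Partition $Y$ into \emph{clusters} $Y_1,\dots,Y_k$, where $y_i\in Y_i$ and every other point joins a nearest of $y_1,\dots,y_k$.\smallskip

\noindent\emph{Step~{\rm 2}}:
For each choice of integers $1\le p_i,q_i\le|Y_i|$, $i=1,\dots,k$, such that $\sum_ip_i=\sum_iq_i\le3M$, do the following.
\begin{enumerate}
\item[(a)] Let $P$ consist of $X$ and the first $p_i$ points of each $Y_i$.
Let $Q$ consist of $X$ and the first $q_i$ points of each $Y_i$.
\item[(b)] Find a maximum-weight bijection $F\colon V\setminus P\to V\setminus Q$.
Its arcs form some cycles and $m=|P|$ paths, each leading from $Q$ to $P$.
A point of $P\cap Q$ counts as a path.
\item[(c)] Solve the linking problem for these paths.
Call the resulting cycle the \emph{main cycle}.
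It contains $X$ and $y_1,\dots,y_k$.
\item[(d)] For $i=k+1,\dots,|Y|$, if $y_i$ is not on the main cycle, perform a swap at $y_i$ and a nearest of $y_1,\dots,y_{i-1}$.
\end{enumerate}

\noindent\emph{Step~{\rm 3}}:
Return the heaviest tour obtained at Step~2.\medskip

Step~2 has at most $\binom{3M}k^2$ iterations.
Each takes polynomial time apart from one linking problem with $M<m\le4M$.

\begin{lemma}\label{lem:B}
Let $\rho=\max_{y\in Y}\dist(c,y)$.
Algorithm~${\cal B}$ returns a tour of weight at least
$$\OPT-136\,M\rho\,k^{-1/d}-32\,\Phi M^{-1/d}.$$
If the linking problems are solved with additive error $\tau$, this bound decreases by $\tau$.
\end{lemma}

\begin{proof}
Put $s=s_{k+1}$.
Every point of $Y_i$ is within $s$ of $y_i$.
Remark~\ref{rem:pack}, applied to $y_1,\dots,y_{k+1}$, gives $s\le4\rho k^{-1/d}$.
We call the clusters and the one-point subsets of $X$ \emph{groups}.

Orient an optimal tour and traverse it from a point of $X$.
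Mark all arcs with an end in $X$.
For each cluster, also mark the arc by which the tour first enters it and one arc whose tail lies in it.
Every group except the initial one is first entered by a marked arc.
So the marked arcs form a connected graph on the groups.
Let $P^*$ and $Q^*$ be the sets of their tails and heads.
Both sets contain $X$ and meet every cluster, and $|P^*|=|Q^*|\le2M+2k\le4M$.
Hence Step~2 has an iteration with $p_i=|P^*\cap Y_i|$ and $q_i=|Q^*\cap Y_i|$.
We analyze this iteration.

There are permutations $\varphi$ and $\psi$ of $V$ with $\varphi(P^*)=P$ and $\psi(Q^*)=Q$, each a product of at most $3M$ disjoint transpositions within clusters.
Each of them moves at most $6M$ points, by at most $2s$ each.
Replace every arc $(u,v)$ of the tour by $(\varphi(u),\psi(v))$.
This loses at most $24Ms$.
The marked arcs become a bijection $E\colon P\to Q$, which still connects the groups.
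The other arcs become a bijection $V\setminus P\to V\setminus Q$, whose weight is at most $w(F)$.
Thus $F\cup E$ is a permutation of weight at least $\OPT-24Ms$.

Next we turn $E$ into a solution of the linking problem.
Note that $y_i\in P\cap Q$ for all $i\le k$.
While some $v\in P\cap Y_i$ is not on the cycle of $y_i$, swap the successors of $v$ and $y_i$.
While some $v\in Q\cap Y_i$ is not on the cycle of $y_i$, swap their predecessors.
These swaps do not change $F$.
Each of them merges two cycles that meet $P$, so there are fewer than $4M$ swaps, and together they lose at most $8Ms$.

After the swaps, the points of $P\cup Q$ within any one group lie on a common cycle.
So do the two ends of each original arc of $E$, because swaps only merge cycles.
Since these arcs connect the groups, all of $P\cup Q$ lies on one cycle.
Consequently, the permutation obtained at (c) has weight at least $\OPT-32Ms-\tau$.

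At (d), by induction, the points $y_1,\dots,y_{i-1}$ are on the main cycle when $y_i$ is processed.
So the result is a tour.
By Lemma~\ref{lem:order}, the loss at (d) is at most
$$2\sum_{i>k}s_i\le2Ms+2\sum_{i>M}s_i\le2Ms+32\,\Phi M^{-1/d}.$$
It remains to note that $34Ms\le136M\rho k^{-1/d}$.
\qed
\end{proof}

For large $n$, we use a different method, which takes linear time.
It needs an approximate minimizer of $\Phi(c)$.
In general metrics, no deterministic linear-time algorithm finds one within a constant factor \cite{Chang}, but the doubling property makes this possible.

\begin{lemma}\label{lem:center}
A point $c\in V$ with $\Phi(c)\le121\,\Phi$ can be found in time $(2d)^{O(d)}n$.
\end{lemma}

\begin{proof}
Put $S_1=V$, $b_\ell=(4\ell^2)^d$, and $g_\ell=\lceil5\ell^2b_\ell\rceil$.
For $\ell=1,2,\dots$, while $|S_\ell|\ge g_\ell$, split $S_\ell$ into batches of size between $g_\ell$ and $2g_\ell$.
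In each batch, repeatedly remove a closest pair and put one of its two points into $S_{\ell+1}$.
A last unpaired point is discarded.
Let $S$ be the final set.
Return a point $c\in S$ that minimizes the radius of a ball centered at $c$ containing more than half of $S$.
Since $|S_{\ell+1}|\le|S_\ell|/2$, the time is $O\big(n\sum_\ell2^{-\ell}g_\ell^2\big)=(2d)^{O(d)}n$.

Let $\Phi(c^*)=\Phi$, $\rho_1=10\Phi/n$, and $\rho_{\ell+1}=(1+\ell^{-2})\rho_\ell$.
All these radii are less than $4\rho_1$, because $\prod_\ell(1+\ell^{-2})=(\sinh\pi)/\pi<4$.
Call a point of $S_\ell$ \emph{good} if it lies in $B(c^*,\rho_\ell)$.
At least $9/10$ of the points of $S_1$ are good.

While a batch contains more than $b_\ell$ good points, its closest pair is at distance less than $\rho_\ell/\ell^2$ by Remark~\ref{rem:pack}.
So all but at most $b_\ell$ good points of each batch are removed in pairs that contribute a good point to $S_{\ell+1}$.
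The fraction of good points thus decreases by at most $b_\ell/g_\ell\le1/(5\ell^2)$ in round $\ell$, and by less than $1/3$ in total.

Therefore, $B(c^*,4\rho_1)$ contains more than half of $S$.
By the choice of $c$, so does $B(c,8\rho_1)$.
The two balls intersect, so $\dist(c,c^*)\le12\rho_1=120\,\Phi/n$ and $\Phi(c)\le121\,\Phi$.
\qed
\end{proof}

The next lemma rounds a central ball to a net, as in \cite{CEM}.

\begin{lemma}\label{lem:large}
Let $\eps\in(0,1)$, $\delta=\eps/2^{14}$, and $N=(2/\delta)^{2d}$.
If $n\ge N^2$, then a $(1-\eps)$-approximate tour can be found in time $O(Nn)+(2d)^{O(d)}n+N^{O(1)}$.
\end{lemma}

\begin{proof}
Take the point $c$ from Lemma~\ref{lem:center}, and put $r(v)=\dist(c,v)$ and $\bar r=\Phi(c)/n$.
Call $v$ \emph{far} if $r(v)>\bar r/\delta$.
There are at most $\delta n$ far points.
Let $\Sigma$ be the sum of $r(v)$ over them.
Put $\theta(v)=c$ if $v$ is far, and $\theta(v)=v$ otherwise.

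Starting from $c$, greedily choose a maximal subset of $\theta(V)$ with pairwise distances greater than $\delta\bar r$.
By Remark~\ref{rem:pack}, this \emph{net} has at most $N$ points, so it is found in time $O(Nn)$.
Let $\nu(v)$ be a net point within $\delta\bar r$ of $\theta(v)$.
Denote by $w_\theta$ and $w_\nu$ the weights measured after moving the points by $\theta$ and by $\nu$.
On any permutation, they differ by at most $2\delta\Phi(c)$.
On an optimal tour, $w_\theta$ is at least $\OPT-2\Sigma$.

Maximizing $w_\nu$ over all permutations is a transportation problem on the net, with supply and demand $|\nu^{-1}(x)|$ at each net point $x$.
It can be solved in time $N^{O(1)}\log n=N^{O(1)}+O(n)$ \cite{EK}.
An integral solution is an Eulerian multigraph on the net.
Euler tours of its components give an optimal permutation with at most $N$ cycles.
Merge them into a tour $H$ by swaps at $c$.
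Each swap decreases $w_\nu$ by at most $2\bar r/\delta$, and $2N\bar r/\delta\le\delta\Phi(c)$ since $n\ge N^2$.
Hence
$$w_\theta(H)\ge\OPT-2\Sigma-5\delta\Phi(c).$$

Choose $\lfloor n/3\rfloor$ disjoint triples of consecutive points on $H$.
Call a triple $(a,z,b)$ \emph{light} if $r(a)+r(z)+r(b)\le24\bar r$.
At most $n/24$ triples are not light, so at least $\delta n$ are light.
Light triples contain no far points.
Assign to each far point $v$ its own light triple $(a,z,b)$, and interchange the positions of $v$ and $z$ in the tour.
This decreases $w_\theta$ by at most $4r(z)$.
After all the interchanges, moving $v$ from $c$ back to its true location adds at least $2r(v)-2r(a)-2r(b)$ to the weight.
So the true weight of the new tour is at least
$$w_\theta(H)+2\Sigma-96\bar r\cdot\delta n\ge\OPT-101\,\delta\Phi(c)\ge(1-\eps)\OPT,$$
where we used $\Phi(c)\le121\,\OPT$.
\qed
\end{proof}

Combining the two methods gives the approximation scheme.

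\begin{theorem}\label{th2}
For any $\eps\in(0,1)$, a $(1-\eps)$-approximate solution of Max~TSP in a metric space of doubling dimension at most $d$ can be found deterministically in time
$$2^{(O(1)/\eps)^d}+(2d/\eps)^{O(d)}\,n,$$
where the hidden constants are absolute.
For fixed $d$, the running time is $2^{O(\eps^{-d})}+O(\eps^{-2d}n)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:large}, we may assume that $n\le(O(1)/\eps)^{4d}$.
Put $K=\lceil(170/\eps)^d\rceil$.
If $n\le2K$, solve the problem exactly \cite{Bellman,HK}.
Otherwise, run Algorithm~${\cal B}$ with $k=M=K$.
All points of $X$ are at distance at least $\rho$ from $c$, so $M\rho\le\Phi$.
By Lemma~\ref{lem:B} and Remark~\ref{rem:star}, the error is at most $168\,\Phi K^{-1/d}\le\eps\,\OPT$.
The time is at most $\binom{3K}K^22^{4K}n^{O(1)}=2^{O(K)}$.
\qed
\end{proof}

\section{A subexponential version of the scheme}
The preprints \cite{OpenAI,Claude} (see also the summary in \cite{MIT}) announce the following result, which we treat here as an assumption.\medskip

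\noindent\textbf{(S)}\quad
For every fixed $b$, the satisfiability of a $b$-CNF formula with $N$ variables can be decided in time $2^{o(N)}$.\medskip

A satisfying assignment is then found in time $2^{o(N)}$ by fixing the variables one at a time.
To apply (S), we must reduce the linking problem to $O(m)$ candidate arcs.
Koana, Kumabe, and Nederlof \cite{KKN} sparsify Hamiltonicity by the container method and note that their sparsification extends to TSP.
We claim no novelty for the next lemma, and include a proof of the form that we need.
It uses the rank-based technique of \cite{BCKN}.

\begin{lemma}\label{lem:sparse}
For every fixed $\zeta>0$, there are a constant $\Lambda\ge1$ and an $O(2^{\zeta m})$-time algorithm with the following property.
Given a complete digraph on $m$ vertices with integer weights of $O(\log m)$ bits, it lists sets of at most $\Lambda m$ arcs, one of which contains a maximum-weight Hamiltonian cycle.
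\end{lemma}

\begin{proof}
Add $2^{-i}$ to the weight of the $i$th arc.
Then distinct arc sets have distinct weights, and the unique optimal cycle $H^*$ is also optimal for the original weights.
Fix a small $\xi>0$, and put $t=\lceil\xi m\rceil$ and $D=(2e/\xi)^2$.
We may assume that $t\le m/2$.

A \emph{$j$-matching} is a set of $j$ arcs with distinct tails and distinct heads.
Its \emph{type} is the pair formed by its set of tails and its set of heads.
Regard the tails and heads of a given type as $2j$ distinct objects.
For a perfect matching $T$ of these objects, define a $0/1$ vector $\chi_T$ indexed by the $2^{2j-1}$ unordered bipartitions of the objects, one side being allowed to be empty.
Its entry is $1$ when the bipartition separates no pair of $T$.
If the union of two such matchings $T,U$ has $h$ components, then $\langle\chi_T,\chi_U\rangle=2^{h-1}$.
This number is odd exactly when $T\cup U$ is connected.

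Put ${\cal R}_0=\{\emptyset\}$.
For $j=1,\dots,t$, consider the $j$-matchings obtained by adding an arc to a member of ${\cal R}_{j-1}$.
Scan those of each type in decreasing order of weight.
Put $T$ into ${\cal R}_j$ if $\chi_T$ is not in the span, over $GF(2)$, of the earlier vectors of that type.
Then $|{\cal R}_j|\le\binom mj^22^{2j-1}<D^t$.

We claim that ${\cal R}_j$ contains every set $T$ of $j$ arcs of $H^*$.
By induction, $T$ is scanned.
The paths of $H^*\setminus T$, including one-vertex paths, define a matching $U$ of the heads of $T$ to its tails, and $\langle\chi_T,\chi_U\rangle$ is odd.
If $T$ were rejected, then $\langle\chi_{T'},\chi_U\rangle$ would be odd for some heavier $T'$ of the same type.
But then $T'\cup(H^*\setminus T)$ would be a Hamiltonian cycle heavier than $H^*$.

Let $\mu(T)$ be the number of members of ${\cal R}_t$ that contain $T$.
For each $T$ with $\mu(T)\ge1$, list the arc set
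$$E_T=\{a\mid\mu(T\cup\{a\})\ge\mu(T)/D\}.$$
Since $\sum_a\mu(T\cup\{a\})=t\mu(T)$, we have $|E_T|\le tD=O(m)$.

To see that some $E_T$ contains $H^*$, start with $T=\emptyset$ and, while $H^*\setminus E_T$ has an arc, add it to $T$.
Each addition divides $\mu(T)$ by more than $D$.
Initially $\mu(T)<D^t$, and by the claim $\mu(T)\ge1$ as long as $|T|\le t$.
So the process stops after fewer than $t$ additions.
The running time is $D^{O(t)}m^{O(1)}$, which is $O(2^{\zeta m})$ for small $\xi$.
\qed
\end{proof}

\begin{lemma}\label{lem:link}
Assume {\rm(S)}, and suppose that $\Phi$ is known.
For every fixed $\zeta\in(0,1)$, the linking problem with $m$ paths can be solved with additive error $\zeta\Phi m^{-1/d}$ in time $O(2^{\zeta m})$.
\end{lemma}

\begin{proof}
We choose a small constant $\beta>0$ and then a large integer $b$, and assume that $m$ is sufficiently large.
Regard the paths as nodes.
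The arc $(u,v)$ has the weight of the edge from the last point of $u$ to the first point of $v$.
By the triangle inequality, any permutation of the nodes has weight at most $2\Phi$.

Round the weights down to multiples of $\zeta\Phi/(2m^2)$, and use this quantity as the unit.
The rounding costs at most $\zeta\Phi/(2m)\le\zeta\Phi m^{-1/d}/2$.
Apply Lemma~\ref{lem:sparse} with $\zeta/5$ in place of $\zeta$, and try all the listed sets $E$.
One of them contains a cycle $H^*$ that is optimal for the rounded weights.
Call an arc \emph{heavy} if its weight exceeds $4m/(\zeta\beta)$ units.
The cycle $H^*$ weighs at most $4m^2/\zeta$ units, so it has at most $\beta m$ heavy arcs.

Take a farthest-point order of the last points of the paths.
Partition the nodes into $\lceil\beta m\rceil$ clusters according to the nearest of the first $\lceil\beta m\rceil$ points.
By Lemma~\ref{lem:order}, the clusters have radius at most $s=32\,\Phi(\beta m)^{-1-1/d}$.
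Some set of at most $\beta m$ arcs of $H^*$ connects the clusters.
Let $E_0$ consist of these arcs and the heavy arcs of $H^*$.
We guess $E_0$ by trying all subsets of $E$ of size at most $2\beta m$.
For small $\beta$, there are $O(2^{\zeta m/5})$ of them.

Sort the non-heavy arcs of $E$ by weight, and cut the list into $L=\lceil\Lambda m/b\rceil$ consecutive blocks of at most $b$ arcs, some possibly empty.
For each block, guess the number and the total weight of its arcs that belong to $H^*$.
If the weights in block $i$ differ by at most $\Delta_i$, there are at most $(b+1)(b\Delta_i+1)$ possibilities.
We can take $\sum_i\Delta_i\le4m/(\zeta\beta)$.
By the inequality of arithmetic and geometric means, the total number of possibilities is at most
$$\Big((b+1)\big(1+4b^2/(\zeta\beta)\big)\Big)^L,$$
which is $O(2^{\zeta m/5})$ for large $b$.
Keep only the guesses in which the block counts and the number of heavy arcs in $E_0$ sum to $m$.

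For each guess, introduce a Boolean variable for every arc of $E$ and require the following:
\begin{itemize}
\item all arcs of $E_0$ are selected, and no other heavy arc is selected;
\item no two selected arcs have the same tail or the same head;
\item the selected arcs contain no cycle of length at most $b$;
\item each block has the guessed number and weight of selected arcs.
\end{itemize}
Each constraint involves at most $b$ variables.
So this is a $b$-CNF formula with at most $\Lambda m$ variables, and (S) solves it in time $O(2^{\zeta m/5})$.

For the correct guess, $H^*$ satisfies the formula.
Moreover, every solution is a permutation that contains $E_0$, has the same rounded weight as $H^*$, and has at most $m/b$ cycles.
While two nodes of one cluster lie on different cycles, swap their successors.
Since $E_0$ connects the clusters, this ends with a single cycle.
The swaps lose at most
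$$4s\cdot m/b\le128\,\Phi m^{-1/d}/(\beta^2b)\le\zeta\Phi m^{-1/d}/2$$
for large $b$.
We return the best Hamiltonian cycle found over all guesses.
\qed
\end{proof}

It remains to make the enumeration in Algorithm~${\cal B}$ subexponential.
We do this by taking $k$ much smaller than $M$.

\begin{theorem}\label{th3}
Assume {\rm(S)}.
For every fixed $d$ and $\zeta>0$, Max~TSP in a metric space of doubling dimension at most $d$ has an approximation scheme with running time $O\big(2^{\zeta\eps^{-d}}+\eps^{-2d}n\big)$.
\end{theorem}

\begin{proof}
Put $K=\lceil(170/\eps)^d\rceil$.
By Lemma~\ref{lem:large}, we may assume that $n=K^{O(1)}$.
It suffices to achieve the error $170\,\Phi K^{-1/d}$ in time $2^{2\xi K}n^{O(1)}$ for every fixed $\xi\in(0,1)$.
Choose a constant $J$ such that $\eta=1+1/2+\dots+1/J$ satisfies $\eta\ge2$ and $8(4+\log_2\eta)/\eta\le\xi$.
We may assume that $K\ge J\eta$.
We use Lemma~\ref{lem:link} with the parameter $\xi/2^{J+2}$.
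For $\xi K\le m\le2^{J+2}K$, it has error at most $\Phi K^{-1/d}$ and takes time $O(2^{\xi K})$.

If $n<\xi K$, solve the problem exactly.
If $\xi K\le n\le2^{J+1}K$, apply Lemma~\ref{lem:link} to $n$ one-point paths.
Now suppose that $n>2^{J+1}K$.
For $j=1,\dots,J$, let $\rho_j$ be the value of $\rho$ in Lemma~\ref{lem:B} for $M=2^jK$.
Rank the points in decreasing order of distance from $c$.
Those with ranks $2^{j-1}K+1,\dots,2^jK$ are at distance at least $\rho_j$, so $\sum_j2^jK\rho_j\le2\Phi$.
Hence some $j\le J$ satisfies $2^jK\rho_j\le2\Phi/(j\eta)$.

Run Algorithm~${\cal B}$ with $M=2^jK$ and $k=\lceil2K/(j\eta)\rceil$, solving the linking problems by Lemma~\ref{lem:link}.
Since $j\eta/2\ge1$ and $d\ge1$, we have $k^{-1/d}\le(j\eta/2)K^{-1/d}$.
Thus $M\rho_jk^{-1/d}\le\Phi K^{-1/d}$, and by Lemma~\ref{lem:B} the error is at most $(136+32+1)\,\Phi K^{-1/d}$.
Finally, $k\le4K/(j\eta)$, so the binary logarithm of the number of iterations is at most
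$$2k\log_2\frac{3eM}k\le\frac{8K}{j\eta}\log_2\big(3e\,2^{j-1}j\eta\big)\le\frac{8K(4+\log_2\eta)}\eta\le\xi K.$$
This gives the required running time.
\qed
\end{proof}

\section{Lower bounds}
For a graph $\Gamma$, let $p(\Gamma)$ be the least number of vertex-disjoint paths that cover its vertices, where a single vertex counts as a path.
If $\Gamma$ has $m$ vertices, its edges have length $1$, and its non-edges have length $2$, then a shortest tour has length $m+p(\Gamma)$ or $m+p(\Gamma)-1$.
So Dinur's PCP theorem of nearly linear size \cite{Dinur}, followed by the linear-size reductions to bounded-occurrence Max~3SAT \cite{PY91} and to TSP with distances $1$ and $2$ \cite{PY93}, gives the following.

\begin{fact}[\cite{Dinur,PY91,PY93}]\label{fact:gap}
There are a constant $\gamma\in(0,1)$ and a polynomial-time algorithm that transforms a $3$-CNF formula of size $s$ into a number $p_0$ and a graph $\Gamma$ with $m\le s\log^{O(1)}s$ vertices, such that $p(\Gamma)\le p_0$ if the formula is satisfiable and $p(\Gamma)>p_0+\gamma m$ otherwise.
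\end{fact}

We encode $\Gamma$ in two distant sets of points.
Between them we place many points that increase $n$ but change the weight of a tour by only a constant factor.

\begin{lemma}\label{lem:hard}
Let $\lambda\ge2$ be an integer, $d=\log_2\lambda$, and let $\Gamma$ be a graph with $m\ge2$ vertices.
Put $h=\lceil\log_\lambda2m\rceil$ and $R=2^h$.
One can construct in polynomial time a metric space with $n=m(R+4)$ points and doubling dimension at most $d$ such that
$$\OPT=25mR-p(\Gamma),\qquad R<2(2m)^{1/d},\qquad R<2n^{1/(d+1)}.$$
If $\Gamma$ is a perfect matching, then the space has a cycle cover of weight $25mR$.
\end{lemma}

\begin{proof}
We have $(R/2)^d=\lambda^{h-1}<2m$ and hence $n>mR>(R/2)^{d+1}$.
This gives both bounds on $R$ and shows that $n=O(m^2)$.\smallskip

\emph{A bipartite graph.}
We use a standard gadget.
Replace each vertex $v$ of $\Gamma$ by a path $v_1v_2v_3v_4$ of \emph{inner} edges, and each edge $uv$ by the \emph{outer} edges $u_4v_1$ and $v_4u_1$.
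The resulting graph $\Gamma'$ is bipartite.
One part, $A$, consists of all $v_1,v_3$, and the other, $A'$, consists of all $v_2,v_4$.
An optimal path cover of $\Gamma$ gives a cover of $\Gamma'$ by $p(\Gamma)$ paths, each leading from $A$ to $A'$.

Conversely, among the minimum path covers of $\Gamma'$, take one with the most inner edges.
Suppose that an inner edge $xy$ is missing, where $x$ is of the form $v_2$ or $v_3$.
Then $x$ is an end of a path.
Add $xy$ to the cover.
If $y$ now has degree three, its other two edges are outer.
Delete one of them, choosing the one on the new cycle if a cycle has appeared.
If $y$ has smaller degree and a cycle has appeared, delete an outer edge of this cycle.
We obtain a cover with no more paths and more inner edges, a contradiction.
So all inner edges are used, and contracting them gives a path cover of $\Gamma$.
Thus $p(\Gamma')=p(\Gamma)$.\smallskip

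\emph{The metric.}
Let $V=A\cup A'\cup Z$, where $|Z|=mR$.
Label the points of $A$ by distinct words of length $h$ over an alphabet of size $\lambda$.
Two points whose longest common prefix has length $\ell$ are at distance $R/2^\ell\in[2,R]$.
Define the distances within $A'$ in the same way.
Label the points of $Z$ by distinct binary words of length $\lceil\log_2mR\rceil$, half of which begin with $0$, and use the distance $1/2^\ell$.
For $a\in A$, $a'\in A'$, and $z\in Z$, put
$$\dist(z,a)=2R,\quad\dist(z,a')=4R,\quad\dist(a,a')=\begin{cases}6R&\mbox{if }aa'\in\Gamma',\\6R-1&\mbox{otherwise.}\end{cases}$$

Each of the three parts is an ultrametric space of diameter at most $R$.
If $x,x'$ lie in one part and $y$ in another, then $|\dist(x,y)-\dist(x',y)|\le\dist(x,x')\le R\le\dist(x,y)$.
A triangle meeting all three parts has sides $2R$, $4R$, and $6R$ or $6R-1$.
So the triangle inequality holds.

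A ball of radius $r<2R$ lies in one part and has diameter at most $r$.
Splitting it at the first position where its labels disagree gives at most $\lambda$ sets of diameter at most $r/2$.
A ball of radius $r\in[2R,4R)$ lies in $A\cup Z$ or in $A'$, so it is covered by two sets of diameter at most $r/2$.
For $r\ge4R$, the whole space is covered by two balls of radius $2R$, one centered in $Z$ and one in $A'$.
Hence the doubling dimension is at most $d$.\smallskip

\emph{The optimum.}
Let $f$ equal $2R$ on $A$, $4R$ on $A'$, and $1/2$ on $Z$.
Define the \emph{deficit} of an edge $xy$ as $f(x)+f(y)-\dist(x,y)\ge0$.
The weight of a cycle cover is $2\sum_xf(x)=25mR$ minus its total deficit.
The deficit is $0$ on the edges of $\Gamma'$ and between the two halves of $Z$.
It is $1/2$ between $Z$ and $A\cup A'$.
It is $1$ on the remaining edges between $A$ and $A'$, and greater than $1$ within $A$ and within $A'$.

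The edges of $\Gamma'$ in a tour form a cover of $\Gamma'$ by at least $p(\Gamma)$ paths.
Every other edge of the tour has deficit at least $1/2$ for each of its ends in $A\cup A'$.
There are at least $2p(\Gamma)$ such ends, so the total deficit is at least $p(\Gamma)$.
Conversely, concatenate $p(\Gamma)$ paths leading from $A$ to $A'$ that cover $\Gamma'$.
Close the tour by a path through $Z$ that alternates between its halves.
The total deficit is at most $(p(\Gamma)-1)+1$.
Thus $\OPT=25mR-p(\Gamma)$.

If $\Gamma$ is a perfect matching, then $\Gamma'$ is a disjoint union of $8$-cycles.
Together with an alternating cycle on $Z$, they form a cycle cover of deficit $0$.
\qed
\end{proof}

Recall that the doubling dimension is always the binary logarithm of an integer.
So the next theorem covers all its positive values.

\begin{theorem}\label{th4}
There is an absolute constant $\alpha>0$ such that, for every integer $\lambda\ge2$ and $d=\log_2\lambda$, the following hold for Max~TSP in doubling dimension at most $d$.
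\begin{enumerate}
\item[\rm(a)] There are arbitrarily large instances with $\OPT<\big(1-\frac1{100}n^{-1/(d+1)}\big)w(C_0)$.
\item[\rm(b)] Unless {\rm P}$=${\rm NP}, no polynomial-time algorithm guarantees a relative error of at most $\alpha n^{-1/(d+1)}$.
\item[\rm(c)] Under {\rm SH}, there is no approximation scheme with running time $2^{O(\eps^{-(d-\zeta)})}n^{O(1)}$ for any $\zeta\in(0,d)$.
\end{enumerate}
Moreover, unless {\rm P}$=${\rm NP}, for no constant $\kappa>0$ is there a PTAS for the instances of doubling dimension at most $\kappa\log_2n$.
\end{theorem}

\begin{proof}
For (a), apply Lemma~\ref{lem:hard} to a perfect matching.
Then $p(\Gamma)=m/2$, so $1-\OPT/w(C_0)\ge1/(50R)>n^{-1/(d+1)}/100$.

For the other statements, apply it to the graph from Fact~\ref{fact:gap} and put $\eps_0=\gamma/(25R)$.
A $(1-\eps_0)$-approximate tour has additive error at most $\gamma m$.
Its weight is therefore at least $25mR-p_0-\gamma m$ exactly when the formula is satisfiable.

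With $\alpha=\gamma/50$, we have $\alpha n^{-1/(d+1)}<\eps_0$, which proves (b).
Next, $1/\eps_0=O(m^{1/d})$ and $n=O(m^2)$.
A scheme as in (c) would thus decide satisfiability in time $2^{O(m^{1-\zeta/d})}s^{O(1)}$, where $m\le s\log^{O(1)}s$.
This contradicts SH.

Finally, given $\kappa>0$, put $h_0=\lceil2/\kappa\rceil$ and $\lambda=\lceil(2m)^{1/h_0}\rceil$.
Then $R\le2^{h_0}$, so $\eps_0$ is bounded below by a positive constant depending only on $\kappa$.
The dimension is at most $1+(\kappa/2)\log_2n$, which is at most $\kappa\log_2n$ for large $m$.
So a PTAS for such instances would decide satisfiability in polynomial time.
\qed
\end{proof}

In the other direction, consider a class of instances with $d=o(\log n)$.
For each $\eps$, Algorithm~${\cal A}$ has relative error at most $\eps$ on all sufficiently large instances of the class, and the remaining ones can be solved exactly.
This gives a PTAS, as the error bound of \cite{Shen2021} also does.
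Theorem~\ref{th4} shows that $o(\log n)$ cannot be replaced here by any constant multiple of $\log n$.

\section{Conclusion}
In doubling dimension $d$, the worst-case relative gap between an optimal cycle cover and an optimal tour is $\Theta(n^{-1/(d+1)})$.
Unless P$=$NP, this is also the best relative error attainable in polynomial time, and greedy patching attains it.
For fixed $d$, a $(1-\eps)$-approximate tour can be found in time linear in $n$ plus a term $2^{O(\eps^{-d})}$, in which the exponent $d$ is optimal under SH.

Two smaller gaps remain.
We do not know the best constant in the error bound.
Also, SH determines the logarithm of the running time only up to a factor $\eps^{-o(1)}$, and we have not quantified the saving in Theorem~\ref{th3}.
It would be interesting to know whether the exponential part of the scheme can be reduced, in polynomial time, to a single TSP instance with $O(1/\eps)^d$ vertices.

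\begin{thebibliography}{99}

\bibitem{ELSX}
Ajaykrishnan E~S, Lokshtanov D., Saurabh S., Xue J.:
After ETH: Directed Hamiltonicity in subexponential time.
arXiv:2612.06420 (2026)

\bibitem{Barvinok}
Barvinok A., Fekete S.P., Johnson D.S., Tamir A., Woeginger G.J., Woodroofe R.:
The geometric maximum traveling salesman problem.
J.~ACM \textbf{50}(5), 641--664 (2003)

\bibitem{Bellman}
Bellman R.:
Dynamic programming treatment of the travelling salesman problem.
J.~ACM \textbf{9}(1), 61--63 (1962)

\bibitem{BKMV}
Berger A., Kozma L., Mnich M., Vincze R.:
Time- and space-optimal algorithm for the many-visits TSP.
ACM Trans. Algorithms \textbf{16}(3) (2020). arXiv:1804.06361

\bibitem{BCKN}
Bodlaender H.L., Cygan M., Kratsch S., Nederlof J.:
Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth.
Inf. Comput. \textbf{243}, 86--111 (2015)

\bibitem{CEM}
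Cevallos A., Eisenbrand F., Morell S.:
Diversity maximization in doubling metrics.
In: Proc. ISAAC 2018. arXiv:1809.09521

\bibitem{Chang}
Chang C.-L.:
Deterministic metric $1$-median selection with very few queries.
arXiv:2201.01436 (2022)

\bibitem{Claude}
Claude (Anthropic):
A $2^{o(n)}$ time algorithm for 3-SAT.
Preprint, \url{https://hexagonmath.org/pdf/2610.00577} (2026)

\bibitem{CP}
Cosmadakis S.S., Papadimitriou C.H.:
The traveling salesman problem with many visits to few cities.
SIAM J. Comput. \textbf{13}(1), 99--108 (1984)

\bibitem{Dinur}
Dinur I.:
The PCP theorem by gap amplification.
J.~ACM \textbf{54}(3), Article~12 (2007)

\bibitem{Dudycz}
Dudycz S., Marcinkowski J., Paluch K., Rybicki B.:
A $4/5$-approximation algorithm for the maximum traveling salesman problem.
In: Proc. IPCO 2017. arXiv:1512.09236

\bibitem{EK}
Edmonds J., Karp R.M.:
Theoretical improvements in algorithmic efficiency for network flow problems.
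J.~ACM \textbf{19}(2), 248--264 (1972)

\bibitem{Fekete}
Fekete S.P.:
Simplicity and hardness of the maximum traveling salesman problem under geometric distances.
In: Proc. SODA 1999, 337--345

\bibitem{Gabow}
Gabow H.:
An efficient reduction technique for degree-constrained subgraph and bidirected network flow problems.
In: Proc. STOC 1983, 448--456

\bibitem{Gonzalez}
Gonzalez T.F.:
Clustering to minimize the maximum intercluster distance.
Theor. Comput. Sci. \textbf{38}, 293--306 (1985)

\bibitem{HK}
Held M., Karp R.M.:
A dynamic programming approach to sequencing problems.
J.~Soc. Indust. Appl. Math. \textbf{10}(1), 196--210 (1962)

\bibitem{KKN}
Koana T., Kumabe S., Nederlof J.:
Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers.
arXiv:2612.05927 (2026)

\bibitem{Kowalik}
Kowalik \L., Mucha M.:
Deterministic $7/8$-approximation for the metric maximum TSP.
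Theor. Comput. Sci. \textbf{410}(47--49), 5000--5009 (2009)

\bibitem{KM}
Kozma L., M\"omke T.:
Maximum scatter TSP in doubling metrics.
In: Proc. SODA 2017. arXiv:1512.02963

\bibitem{MIT}
MIT Hardness Group, Brunner J., Demaine E.D., Frei F., Gomez T., Hecher M., Li J., Lynch J.:
ETH is dead, long live SH.
arXiv:2611.02650 (2026)

\bibitem{OpenAI}
OpenAI:
The exponential time hypothesis is false.
Preprint, \url{https://github.com/openai/math} (2026)

\bibitem{PY91}
Papadimitriou C.H., Yannakakis M.:
Optimization, approximation, and complexity classes.
J.~Comput. Syst. Sci. \textbf{43}(3), 425--440 (1991)

\bibitem{PY93}
Papadimitriou C.H., Yannakakis M.:
The traveling salesman problem with distances one and two.
Math. Oper. Res. \textbf{18}(1), 1--11 (1993)

\bibitem{Serdyukov}
Serdyukov A.I.:
An asymptotically exact algorithm for the traveling salesman problem for a maximum in Euclidean space (in Russian).
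Upravlyaemye Sistemy \textbf{27}, 79--87 (1987)

\bibitem{Shen2011}
Shenmaier V.V.:
An asymptotically exact algorithm for the maximum traveling salesman problem in a finite-dimensional normed space.
J.~Appl. Industr. Math. \textbf{5}(2), 296--300 (2011)

\bibitem{Shen2021}
Shenmaier V.V.:
Efficient PTAS for the maximum traveling salesman problem in a metric space of fixed doubling dimension.
Optimization Letters (2021). arXiv:2012.08379

\bibitem{Shen2022}
Shenmaier V.V.:
Asymptotic optimality of the greedy patching heuristic for Max TSP in doubling metrics.
arXiv:2201.03813 (2022)

\bibitem{SH}
Stearns R.E., Hunt H.B. III:
Power indices and easier hard problems.
Math. Systems Theory \textbf{23}, 209--225 (1990)

\end{thebibliography}

\end{document}
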